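\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\ima}{{\rm Im}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[Hereditary completeness on open sets]{Hereditary completeness for systems\\ of exponentials on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
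We study spectral synthesis for exponential systems in $L^2(S)$, where $S$ is an arbitrary open subset of the line of finite measure. We prove that $L^2(S)$ always contains a complete, minimal and hereditarily complete system of exponentials with real frequencies, and even a Riesz basis with brackets, although it need not contain a Riesz basis of exponentials. On the other hand, if $S$ is not an interval, then there is a complete and minimal exponential system with complete biorthogonal system and with infinite defect. Thus, the theorem of Baranov, Belov and Borichev on the one-dimensional defect characterizes intervals. For sets with infinitely many components both results follow from an approximation theorem: up to an obvious symmetry restriction, every closed subspace of $L^2(S)$ is a limit of spans of exponentials.
\end{abstract}

\maketitle

\section{Introduction and main results}

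\subsection{Exact systems and their defect}
Let $\{x_n\}_{n\in N}$ be an {\it exact} (that is, complete and minimal) system in a Hilbert space $H$, and let $\{x'_n\}$ be its biorthogonal system. The system is called {\it hereditarily complete} if every $x\in H$ lies in the closed span of the terms of its Fourier series $\sum_n (x,x'_n)x_n$. An equivalent requirement is the completeness of all {\it mixed systems}
\begin{equation}
\label{mixed}
\{x'_n\}_{n\in N_1}\cup\{x_n\}_{n\in N_2},\qquad N=N_1\cup N_2,\quad N_1\cap N_2=\emptyset .
\end{equation}
For eigenvectors of a compact operator this property amounts to spectral synthesis \cite{markus}. It may fail even when $\{x_n'\}$ is complete, see \cite{markus, dns}.

By the {\it defect} of $\{x_n\}$ we mean the supremum of the codimensions of the closed spans of the systems \eqref{mixed}. Such a codimension equals
\begin{equation}
\label{quot}
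\dim\Big(\{x_n: n\in N_2\}^\perp\big/\,\overline{\Span}\{x'_n: n\in N_1\}\Big),
\end{equation}
and so it is preserved by isomorphisms of $H$.

\subsection{Exponential systems on open sets}
Let $S\subset\RR$ be a nonempty open set of finite measure. Put $e_\lambda(t)=e^{i\lambda t}$ and $\EE(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$. If $\EE(\Lambda)$ is exact in $L^2(S)$, we denote its biorthogonal system by $\{g_\lambda\}$. The space $L^2(S)$ does not change when we add to $S$ all open intervals $I$ with $|I\setminus S|=0$. Hence we always assume that
\begin{equation}
\label{reg}
|I\setminus S|>0\quad\text{for every open interval } I\not\subset S,
\end{equation}
and the components of $S$ are counted after this normalization.

For an interval the situation is well understood. Young \cite{young} proved that $\{g_\lambda\}$ is always complete. Baranov, Belov and Borichev \cite{bbb} proved that {\it every exact exponential system on an interval has defect at most one, and that defect one occurs for some $\Lambda\subset\RR$}. Their work was continued in \cite{bbkul}, and was extended to de Branges spaces in \cite{bbb2} and to some weighted spaces on an interval in \cite{sem}.

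Much less is known for disconnected sets. Kozma and Nitzan \cite{kn} proved that {\it for every finite union $S$ of bounded intervals there is $\Lambda\subset\RR$ such that $\EE(\Lambda)$ is a Riesz basis in $L^2(S)$, and that one can take $\Lambda\subset\ZZ$ if $S\subset[0,2\pi]$}. Baranov, Belov and Kuznetsov \cite{bbk} studied the completeness of $\{g_\lambda\}$ for unions of two or three intervals. Every set of finite measure has an exponential frame \cite{nou}. However, Kozma, Nitzan and Olevskii \cite{kno} found a bounded countable union of intervals with no Riesz basis of exponentials; see also \cite{lee}. In higher dimensions, Ortega-Cerd\`a \cite{oc} recently constructed exact exponential systems on all bounded convex domains, with biorthogonal functions supported in the John ellipsoid.

Two questions arise. Does a given set carry an exponential system which admits spectral synthesis? Is the defect always finite, as it is for an interval? To our knowledge, even the existence of an exact exponential system was not known for a general open subset of the line, and the second question was open already for two intervals. We answer both questions for all open sets.

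\begin{theorem}
\label{main1}
For every open set $S\subset\RR$ of finite positive measure there is $\Lambda\subset\RR$ such that $\EE(\Lambda)$ is exact and hereditarily complete in $L^2(S)$. Moreover, $\Lambda$ is a disjoint union of finite sets $\Gamma_j$ such that for every $f\in L^2(S)$
$$
f=\sum_j f_j,\qquad \|f\|^2\asymp\sum_j\|f_j\|^2,\qquad\text{where}\quad f_j=\sum_{\lambda\in\Gamma_j}(f,g_\lambda)e_\lambda ,
$$
and the series converges unconditionally.
\end{theorem}

\begin{theorem}
\label{main2}
If $S$ is not an interval, then there is $\Lambda\subset\RR$ such that $\EE(\Lambda)$ is exact in $L^2(S)$, its biorthogonal system is complete, and one of its mixed systems has an infinite-dimensional orthogonal complement. If $S$ has finitely many components, then $\Lambda$ can be chosen uniformly discrete.
\end{theorem}

Together with \cite{bbb} this gives the following description.

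\begin{corollary}
All exact exponential systems in $L^2(S)$ have finite defect if and only if $S$ is an interval.
\end{corollary}

\subsection{Sets with infinitely many components}
For such sets Theorems \ref{main1} and \ref{main2} have a common source: spans of exponentials are subject to no restriction except for symmetry. If $S$ has a center of symmetry, we call $S$ {\it symmetric} and place the center at the origin. In this case the involution $f^\#(t)=\overline{f(-t)}$ fixes all $e_\lambda$, $\lambda\in\RR$.

For a finite set $\Gamma\subset\RR$, let $P_\Gamma$ be the orthogonal projection of $L^2(S)$ onto $\Span\EE(\Gamma)$.

\begin{theorem}
\label{approx}
Let $S$ have infinitely many components, and let $\mathcal M$ be a closed subspace of $L^2(S)$. If $S$ is symmetric, assume that $\mathcal M^\#=\mathcal M$. Then there are finite sets $\Gamma_j\subset\RR$ such that $P_{\Gamma_j}$ converge strongly to the orthogonal projection onto $\mathcal M$.
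\end{theorem}

This is false for every finite union of intervals (Remark \ref{finite}). It follows from Theorem \ref{approx} that blocks of exponentials can imitate an arbitrary exact system.

\begin{theorem}
\label{univ}
Let $S$ have infinitely many components, and let $\{x_j\}_{j\ge1}$ be an exact system in a Hilbert space $H$. If $S$ is symmetric, assume that all the numbers $(x_i,x_j)$ are real. Then there are finite-dimensional Hilbert spaces $Z_j$, disjoint finite sets $\Gamma_j\subset\RR$, and an isomorphism $T:H\oplus\bigoplus_j Z_j\to L^2(S)$, as close to a unitary operator as we wish, such that
$$
T(\CC x_j\oplus Z_j)=\Span\EE(\Gamma_j),\qquad j\ge1 .
$$
\end{theorem}

The proof of Theorem \ref{approx} has three steps. A convexity argument replaces the choice of frequencies by a question on pointwise domination of Fourier transforms. A special mollifier reduces this question to a union of $n$ intervals. Finally, we show that any $n-1$ functions on $n$ intervals can be perturbed so that their Fourier transforms have a common real zero set of density {\it above} the critical one. The last step is the main one, and it rests on the implicit function theorem. Openness of $S$ is essential for the second step, and we do not know whether Theorem \ref{main1} holds for all measurable subsets of the line.

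Several ingredients come from elsewhere. Lemma \ref{convex} is a form of the formula for the expected projection associated with a determinantal random set, see \cite{dkm}. Folding a set modulo a period is a standard way to construct exponential bases, see \cite{kn, ou}. Very small perturbations of the integers, which we use in Section \ref{secex}, go back to Landau \cite{landau}.

We write $X\lesssim Y$ if $X\le CY$ with a constant $C$ independent of the variables under consideration, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Preliminaries}

Put $\hat f(z)=\int f(t)e^{-izt}\,dt$, so that $\hat f(\lambda)=(f,e_\lambda)$ for real $\lambda$. Put also $D=-i\,d/dt$ and $\TT=\RR/2\pi\ZZ$. For functions $h$ supported in a fixed bounded interval $I$ we have the Plancherel--P\'olya inequality
\begin{equation}
\label{pp}
\sum_{k\in\ZZ}\ \sup_{|z-k|\le1}|\hat h(z)|^2\lesssim\|h\|^2_2 .
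\end{equation}
By duality, for real $x_k$ with $|x_k-k|\le1/2$,
\begin{equation}
\label{pert}
\Big\|\sum_k c_k(e_{x_k}-e_k)\Big\|_{L^2(I)}\lesssim\|c\|_{\ell^2}\,\sup_k|x_k-k| .
\end{equation}
For these and other standard facts on entire functions see \cite{levin}.

We treat symmetric and nonsymmetric sets at the same time. In the symmetric case put $\FF=\RR$, and otherwise put $\FF=\CC$. We call $f$ {\it admissible} if $\hat f(\RR)\subset\FF$, and denote by $L^2_\FF(S)$ the space of admissible functions in $L^2(S)$. If $\FF=\CC$, this is all of $L^2(S)$. If $\FF=\RR$, it is the real Hilbert space $\{f: f=f^\#\}$, whose complexification is $L^2(S)$. It is invariant under every $P_\Gamma$.

\begin{lemma}
\label{vand}
{\rm (a)} Let $\Gamma=\{1,\dots,J\}+q\ZZ$, $J<q$, and let a measurable set $U\subset\TT$ contain at least $J$ points of every coset of $\frac{2\pi}{q}\ZZ$. Then $\|\nu\|_{L^2(\TT)}\lesssim\|\nu\|_{L^2(U)}$ for all $\nu\in L^2(\TT)$ with spectrum in $\Gamma$.

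{\rm (b)} If $\Omega\subset\ZZ$ is a union of $r$ residue classes modulo $q$, then $\EE(\Omega)$ is a Riesz basis in $L^2(0,2\pi r/q)$.
\end{lemma}

\begin{proof}
A function with spectrum in $\bigcup_j(k_j+q\ZZ)$ is an orthogonal sum $\nu=\sum_j e_{k_j}\nu_j$, where the $\nu_j$ are $\frac{2\pi}q$-periodic. With $\zeta=e^{2\pi i/q}$ we have
$$
\nu\Big(t+\frac{2\pi l}{q}\Big)=\sum_j\zeta^{k_jl}e^{ik_jt}\nu_j(t).
$$
In (a) the $k_j$ are consecutive and we use $J$ distinct values of $l$. In (b) the $k_j$ are distinct modulo $q$ and $l=0,\dots,r-1$. In both cases $(\zeta^{k_jl})$ is an invertible matrix of Vandermonde type, and only finitely many such matrices occur.
\end{proof}

\begin{lemma}
\label{convex}
Let $v_1,\dots,v_N$ be vectors in a Hilbert space, let $K=\sum_j(\cdot,v_j)v_j$, and let $Q_J$ be the orthogonal projection onto $\{v_j:j\in J\}^\perp$. Then $(I+K)^{-1}$ is a convex combination of the operators $Q_J$, $J\subset\{1,\dots,N\}$.
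\end{lemma}

\begin{proof}
Let $K_0\ge0$ and $R(t)=(I+K_0+t(\cdot,v)v)^{-1}$. Then
$$
R(t)=R(0)-\frac{t}{1+t(R(0)v,v)}\,(\cdot,R(0)v)R(0)v ,
$$
so $R(1)$ lies on the segment $[R(0),R(t)]$ when $t\ge1$. We apply this to $v_1,\dots,v_N$ in turn and see that $(I+K)^{-1}$ is a convex combination of the operators $(I+t\sum_{j\in J}(\cdot,v_j)v_j)^{-1}$. These tend to $Q_J$ in norm as $t\to\infty$.
\end{proof}

The next lemma produces the frequencies in Theorem \ref{approx}.

\begin{lemma}
\label{domin}
Let $b_1,\dots,b_m,y_1,\dots,y_L\in L^2(S)$, $W=(\sum_i|\hat b_i|^2)^{1/2}$, and $\eta>0$. Assume that $|(g,y_l)|\le\eta$ for all $l$ and all $g\in L^2(S)$ such that $|\hat g|\le W$ on $\RR$. Then there is a finite set $\Gamma\subset\RR$ such that
\begin{equation}
\label{sel}
\sum_i\|P_\Gamma b_i\|^2+\sum_l\|y_l-P_\Gamma y_l\|^2\le5L\eta .
\end{equation}
\end{lemma}

\begin{proof}
The finite sums $\sum_{x\in\RR} c_xe_x$ with $\sum|c_x|W(x)\le1$ form an absolutely convex set whose polar is $\{g:|\hat g|\le W\}$. By the bipolar theorem there are finite sums such that
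$$
\Big\|y_l-\sum_x c_{lx}e_x\Big\|^2\le\eta,\qquad\sum_x|c_{lx}|W(x)\le\eta .
$$
Put $c_x=\sum_l|c_{lx}|$ and keep only those $x$ for which $c_x>0$. Choose $W_x>W(x)$ with $\sum c_xW_x\le2L\eta$, and define $K$ as in Lemma \ref{convex} by the vectors $v_x=(c_x/W_x)^{1/2}e_x$. Since $I-(I+K)^{-1}\le K$,
$$
\sum_i\big((I-(I+K)^{-1})b_i,b_i\big)\le\sum_x\frac{c_x}{W_x}W(x)^2\le2L\eta .
$$
If $f=(I+K)^{-1}y$, then $(y,f)=\|f\|^2+\sum|(f,v_x)|^2$. Hence, by the Cauchy--Schwarz inequality, $(y,f)\le\|y-\sum\alpha_xv_x\|^2+\sum|\alpha_x|^2$ for any numbers $\alpha_x$. This gives
$$
\sum_l\big((I+K)^{-1}y_l,y_l\big)\le L\eta+\sum_{l,x}|c_{lx}|^2\frac{W_x}{c_x}\le3L\eta .
$$
The left-hand side of \eqref{sel} equals $\sum(P_\Gamma b_i,b_i)+\sum((I-P_\Gamma)y_l,y_l)$, which is an affine function of $P_\Gamma$. It remains to use Lemma \ref{convex}.
\end{proof}

For $\tau>0$ put $S_\tau=\{t:\dist(t,\RR\setminus S)\ge\tau\}$. This is a finite union of closed intervals, and we use only those $\tau$ for which none of them is a point. Let $u_N$ be the probability density which is proportional to $\cos^{2N}\frac{\pi t}{2\tau}$ on $[-\tau,\tau]$ and vanishes elsewhere. If $f\in L^2(S_\tau)$, then $u_N*f\in L^2(S)$ and $u_N*f\to f$ as $N\to\infty$. We need a converse statement in which only the modulus of $\hat u_N$ is used.

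\begin{lemma}
\label{moll}
Let $g_N\in L^2(S)$ and $|\hat g_N|\le C|\hat u_N|$ on $\RR$. Then the limit $g$ of any weakly convergent subsequence of $\{g_N\}$ belongs to $L^2(S_\tau)$.
\end{lemma}

\begin{proof}
On $[-\tau,\tau]$ the function $u_N$ is a trigonometric polynomial with frequencies $\pi k/\tau$, $|k|\le N$, and it has zeros of order $2N$ at $\pm\tau$. Therefore
$$
\hat u_N(z)=\frac{\sin\tau z}{\tau z\,Q_N(z)},\qquad Q_N(z)=\prod_{k=1}^N\Big(1-\frac{\tau^2z^2}{\pi^2k^2}\Big).
$$
Thus $g_N$ belongs to the Sobolev space $H^{2N}(\RR)$, and $\sup_N\|Q_N(D)g_N\|_2<\infty$.

By \eqref{reg}, the continuous function $g_N$ vanishes everywhere on $\RR\setminus S$, and this set has no isolated points. Hence the derivatives of $g_N$ of order less than $2N$ vanish there as well. So, for every component $I=(\alpha,\beta)$ of $S$, we have $Q_N(D)(g_N\one_I)=\one_IQ_N(D)g_N$. These functions are bounded in $L^2(I)$. Along our subsequence their Fourier transforms tend to $\frac{\sin\tau z}{\tau z}\widehat{g\one_I}(z)$ pointwise. It follows that $\one_{[-\tau,\tau]}*(g\one_I)$ is supported in $[\alpha,\beta]$. This means that $g\one_I$ is supported in $[\alpha+\tau,\beta-\tau]$, and is zero if $\beta-\alpha<2\tau$.
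\end{proof}

\section{Proofs of Theorems \ref{approx}, \ref{univ} and \ref{main1}}

The key statement concerns finite unions of intervals.

\begin{proposition}
\label{key}
Let $E$ be a union of $n\ge3$ disjoint nondegenerate compact intervals, and let $m=n-1$. Assume that either $E=-E$ and $\FF=\RR$, or $E$ has no center of symmetry and $\FF=\CC$. Then for any $b_1,\dots,b_m\in L^2_\FF(E)$ there are $f_1,\dots,f_m\in L^2_\FF(E)$, arbitrarily close to $b_1,\dots,b_m$, and a set $X\subset\RR$ such that
$$
\{f\in L^2(E):\ \hat f|_X=0\}=\Span\{f_1,\dots,f_m\}.
$$
\end{proposition}

Its proof occupies Section \ref{seckey}. Here we derive its consequences.

\subsection{Proof of Theorem \ref{approx}}
Admissible functions span dense subspaces of $\mathcal M$ and of $\mathcal M^\perp$. So it suffices to take an orthonormal family $b_1,\dots,b_{m_0},y_1,\dots,y_L$ in $L^2_\FF(S)$ and to find a finite set $\Gamma$ for which all the norms $\|P_\Gamma b_i\|$ and $\|y_l-P_\Gamma y_l\|$ are as small as we wish.

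Let $Y=\Span\{y_l\}$. The union of the spaces $L^2_\FF(S_\tau)$ is dense in $L^2_\FF(S)$, so its intersection with $Y^\perp$ is dense in $L^2_\FF(S)\cap Y^\perp$. After a small perturbation we may thus assume that the $b_i$ are linearly independent elements of $L^2_\FF(S_\tau)\cap Y^\perp$. We decrease $\tau$ so that $E=S_\tau$ has $n\ge m_0+3$ components.

If $S$ is not symmetric, we can also achieve that $E$ is not symmetric. Indeed, a center of symmetry of $S_\tau$ is the center of the union of the longest components of $S$, so it does not depend on $\tau$. If it existed for arbitrarily small $\tau$, it would be a center of symmetry of $S$.

Extend $\{b_i\}$ to a linearly independent family $b_1,\dots,b_{n-1}$ in $L^2_\FF(E)\cap Y^\perp$, and take $f_i$ and $X$ from Proposition \ref{key}. Let $y_l'$ be the projection of $y_l$ onto $\{f_1,\dots,f_{n-1}\}^\perp$. If the $f_i$ are sufficiently close to the $b_i$, then the $y_l'$ are close to the $y_l$. Put $W=(\sum|\hat f_i|^2)^{1/2}$ and
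$$
\eta_N=\max_l\,\sup\big\{|(g,y'_l)|:\ g\in L^2(S),\ |\hat g|\le|\hat u_N|W\text{ on }\RR\big\}.
$$

We claim that $\eta_N\to0$. Let $|\hat g_N|\le|\hat u_N|W$. Since $|\hat u_N|\le1$ and $W\in L^2\cap L^\infty$, the sequence $\{g_N\}$ is bounded in $L^2(S)$. By Lemma \ref{moll}, each of its weak limit points $g$ lies in $L^2(E)$. Also $\hat g|_X=0$, because $W|_X=0$. Hence $g\in\Span\{f_i\}$ and $(g,y_l')=0$, which proves the claim.

Now apply Lemma \ref{domin} to the functions $u_N*f_i$ and $y'_l$. We get finite sets $\Gamma_N$ such that $P_{\Gamma_N}(u_N*f_i)\to0$ and $P_{\Gamma_N}y_l'\to y'_l$. Since $u_N*f_i\to f_i$, the set $\Gamma_N$ is as required when $N$ is large.
\qed

\begin{remark}
\label{finite}
{\rm Let $S$ have $n<\infty$ components, and let $\mathcal M^\perp$ be a space of step functions of finite dimension greater than $n$. Suppose that $P_{\Gamma_j}$ tend strongly to the projection onto $\mathcal M$. For large $j$ there are unit vectors $f_j\in(I-P_{\Gamma_j})\mathcal M^\perp$ such that $\widehat{f_j\one_I}(i)=0$ for every component $I$. Then $\hat f_j(z)/(z-i)=\hat h_j(z)$, where $h_j\in L^2(S)$ and $P_{\Gamma_j}h_j=0$. A subsequence of $\{h_j\}$ converges in norm to a nonzero function in $H^1(\RR)\cap\mathcal M^\perp$, which is impossible. So Theorem \ref{approx} fails for $S$.}
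\end{remark}

\subsection{Proof of Theorem \ref{univ}}
We work over $\FF$. If $\FF=\RR$, we replace $H$ by the closed real span of $\{x_j\}$ and complexify at the end. Let $\{v_j\}$ be the orthonormal basis of $H$ obtained from $\{x_j\}$ by orthogonalization. Fix a dense sequence $\{y_j\}$ in $L^2_\FF(S)$ and numbers $\eps_j>0$ such that $\eps=3\sum\eps_j\|x_j\|\|x_j'\|<1$. We embed the vectors $v_j$ into $L^2_\FF(S)$ one at a time.

Suppose that we have constructed the finite-dimensional orthogonal sum
$$
L_{j-1}=\bigoplus_{i<j}(\FF v_i\oplus Z_i)\subset L^2_\FF(S).
$$
Identify $v_j$ with a unit vector orthogonal to $L_{j-1}$ and such that $y_j\in L:=L_{j-1}\oplus\FF v_j$. Then $x_j$ becomes an element of $L$. By Theorem \ref{approx} there is a finite set $\Gamma_j$ such that
$$
\|x_j-P_{\Gamma_j}x_j\|\le\eps_j\|x_j\|,\qquad\|P_{\Gamma_j}b\|\le\eps_j\|b\|\quad\text{for } b\in L,\ b\perp x_j .
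$$
Let $V_j$ be the $\FF$-span of $\EE(\Gamma_j)$ and let $V_j'=V_j\cap x_j^\perp$, so that $V_j=\FF P_{\Gamma_j}x_j\oplus V'_j$. If $P_L$ is the orthogonal projection onto $L$, then $\|P_Lz\|\le\eps_j\|z\|$ for $z\in V'_j$. Put $Z_j=(I-P_L)V_j'$. The linear map $T_j$ given by
$$
T_jx_j=P_{\Gamma_j}x_j,\qquad T_j(z-P_Lz)=z,\quad z\in V'_j,
$$
takes $\FF x_j\oplus Z_j$ onto $V_j$, and $\|T_j-I\|\le3\eps_j$ on this space.

Since $y_j\in L_j$, the construction gives $L^2_\FF(S)=H\oplus\bigoplus_jZ_j$. The projections $\pi_j=(\cdot,x_j')x_j+P_{Z_j}$ have norms $\|x_j\|\|x_j'\|$, and $\pi_i\pi_j=0$ for $i\ne j$. Therefore $T=I+\sum_j(T_j-I)\pi_j$ satisfies $\|T-I\|\le\eps$ and coincides with $T_j$ on $\FF x_j\oplus Z_j$. In particular, the spaces $V_j$ are linearly independent, and the sets $\Gamma_j$ are disjoint.
\qed

\subsection{Proof of Theorem \ref{main1}}
For a set with finitely many components the result is contained in the theorem of Kozma and Nitzan. Otherwise we use Theorem \ref{univ} and put $\Lambda=\bigcup\Gamma_j$. Finitely many exponentials are linearly independent on $S$. Hence, for any exact system $\{x_j\}$, the system $\EE(\Lambda)$ is exact, and
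\begin{equation}
\label{dual}
\Span\{g_\lambda:\lambda\in\Gamma_j\}=(T^*)^{-1}(\CC x'_j\oplus Z_j).
\end{equation}
Now let $\{x_j\}$ be an orthonormal basis. Then the spaces $\Span\EE(\Gamma_j)$ are the image of an orthogonal decomposition under an isomorphism, and $f_j=T\pi_jT^{-1}f$. All the assertions follow.
\qed

\section{Common zeros of Fourier transforms}
\label{seckey}

In this section we prove Proposition \ref{key}. Let $I_1,\dots,I_n$ be the components of $E$, numbered from left to right. All Hilbert spaces are regarded as real ones, with the inner product $\rea(\cdot,\cdot)$. We will add to the $b_i$ small functions whose Fourier transforms vanish on $\ZZ$ and dominate at infinity. A further correction will preserve a large part of these common zeros.

\medskip
\noindent{\bf Choice of the lattice.}
Let $a>0$ be small, and put
$$
s=\frac a{6n},\qquad\rho=\frac{(m-1)a}2+3s,\qquad a_j=\Big(j-\frac{m+1}2\Big)a,\quad1\le j\le m .
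$$
After a translation and a dilation, the convex hull of $E$ is $[-\pi-\rho,\pi+\rho]$. Denote by $E'$ and $E''$ the open sets obtained by shortening each $I_j$ at both ends by $s$ and by $2s$, respectively.

Let $A$ be the image of $E''$ in $\TT$. The first and the last intervals of $E''$ overlap modulo $2\pi$ along an arc of length $(m-1)a+2s$. So, for small $a$, the set $A$ consists of $m$ arcs, these arcs and the gaps between them are longer than $ma$, and
\begin{equation}
\label{gain}
|A|+ma=|E|+a-(4n+2)s>|E| .
\end{equation}
Put
$$
A_j=A-a_j,\qquad A_*=\bigcap_{j=1}^mA_j,\qquad U_l=A_l\cup\bigcap_{j<l}A_j,\quad 2\le l\le m .
$$
An arc $(\alpha,\beta)$ of $A$ produces the arc $(\alpha-a_l,\beta-a_{l-1})$ of $U_l$. Hence $|U_l|=|A|+ma$. If $\FF=\CC$, we also consider $U_1=A_*\cup(-A_*)$. Since $E$ is not symmetric, $|U_1|-|E|$ has a positive limit as $a\to0$. So $|U_1|>|A|+ma$ for small $a$. From now on $a$ is fixed.

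By \eqref{gain} there is a rational number $J/q<1$ such that
\begin{equation}
\label{dens}
|E|<2\pi J/q<|A|+ma .
\end{equation}
We multiply $J$ and $q$ by a large integer, so that every $U_l$ contains at least $J$ points of each coset of $\frac{2\pi}q\ZZ$. Put $\Gamma=\{1,\dots,J\}+q\ZZ$. Then $0\notin\Gamma$, and Lemma \ref{vand}(a) applies to each $U_l$. Finally, let $p_1,\dots,p_m$ be a basis of $\Span\{e^{ia_jx}\}$ which consists of functions real on $\RR$.

\medskip
\noindent{\bf The linear problem.}
We consider points $x_k\in\RR$ and numbers $\omega_{ik}\in\FF$, $1\le i\le m$, such that
\begin{equation}
\label{near}
|x_k-k|\le\kappa,\qquad|\omega_{ik}-(-1)^kp_i(k)|\le\kappa .
\end{equation}

\begin{lemma}
\label{lower}
There is $\kappa\in(0,1/4)$ with the following property. Let $\Gamma'\subset\Gamma$, and let \eqref{near} hold for $k\in\Gamma'$. For $c=(c_{ik})\in\ell^2(\Gamma';\FF^m)$ put $\mu_i=\sum_kc_{ik}e_{x_k}$. Then
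\begin{equation}
\label{low}
\|c\|\lesssim\sum_i\|\mu_i\|_{L^2(E'')}+\Big\|\Big(\rea\sum_i\overline{c_{ik}}\,\omega_{ik}\Big)_k\Big\|_{\ell^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pert} it suffices to consider $x_k=k$ and $\omega_{ik}=(-1)^kp_i(k)$. Denote the right-hand side of \eqref{low} by $B$. Write $p_i(x)=\sum_jC_{ji}e^{ia_jx}$, where the matrix $(C_{ji})$ is invertible, and put
$$
\nu_j(t)=\sum_iC_{ji}\,\mu_i(t+a_j),\qquad\nu=\sum_j\nu_j=\sum_k\Big(\sum_ip_i(k)c_{ik}\Big)e_k .
$$
All these functions have spectrum in $\Gamma$. We have $\|\nu_j\|_{L^2(A_j)}\lesssim B$ and $\|\nu+\nu^\#\|_{L^2(\TT)}\lesssim B$.

If $\FF=\RR$, then $\nu=\nu^\#$. If $\FF=\CC$, then the norm of $\nu$ is $\lesssim B$ on $A_*$, hence on $-A_*$, and we can use Lemma \ref{vand}(a) for $U_1$. In both cases $\|\nu\|_{L^2(\TT)}\lesssim B$.

Suppose that $l\ge2$ and that $\|\nu_1+\dots+\nu_l\|_{L^2(\TT)}\lesssim B$. Then the norm of $\nu_l$ is $\lesssim B$ both on $A_l$ and on $\bigcap_{j<l}A_j$. Lemma \ref{vand}(a) for $U_l$ gives $\|\nu_l\|_{L^2(\TT)}\lesssim B$. Descending from $l=m$, we estimate all the $\nu_j$, and hence $c$.
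\end{proof}

For $f=(f_1,\dots,f_m)\in L^2(E)^m$ consider the $n\times m$ matrix
$$
M_f(z)=\big(\widehat{f_i\one_{I_j}}(z)\big)_{1\le j\le n,\ 1\le i\le m}.
$$
Its column sums are $\hat f_i(z)$. Let $\mathcal B$ be the space of $m$-tuples $\beta$ of admissible functions from $H_0^1(E')$, and put $\MM_w=\{M_\beta(w):\beta\in\mathcal B\}$. If $\FF=\CC$ or $w\notin\RR$, then $\MM_w$ consists of all complex matrices. If $\FF=\RR$ and $w\in\RR$, then it consists of the matrices whose rows with numbers $j$ and $n+1-j$ are complex conjugate. A fixed invertible transformation of the rows identifies this space with the space of real $n\times m$ matrices.

\begin{lemma}
\label{onto}
Under the assumptions of Lemma \ref{lower}, let $w\in\CC\setminus\{x_k:k\in\Gamma'\}$. Then the operator
$$
(\beta,\delta)\mapsto\Big(\big(x_k\hat\beta_i(x_k)+\omega_{ik}\delta_k\big)_{i,k},\ M_\beta(w)\Big)
$$
maps $\mathcal B\times\ell^2(\Gamma';\RR)$ onto $\ell^2(\Gamma';\FF^m)\times\MM_w$.
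\end{lemma}

\begin{proof}
By \eqref{low} and duality, the operator $(h,\delta)\mapsto(\hat h_i(x_k)+\omega_{ik}\delta_k)$, where $h_i\in L^2_\FF(E')$, is surjective. The functions $D\beta_i$ fill a closed subspace of finite codimension in $L^2_\FF(E')$. Hence the range in the lemma has finite codimension, and so it is closed.

Suppose that a sequence $c$ and a real-linear functional $\ell$ on $\MM_w$ annihilate this range. Then $\rea\sum_i\overline{c_{ik}}\,\omega_{ik}=0$ for all $k$, and
\begin{equation}
\label{ann}
\rea\sum_i(D\beta_i,\mu_i)+\ell(M_\beta(w))=0,\qquad\beta\in\mathcal B .
\end{equation}
Take a real even function $\theta\in C_0^\infty(-s,s)$ and any $h_i\in L^2_\FF(E'')$. Put $\beta_i=(D-w)(D-\overline w)(\theta*h_i)$. Then $\beta\in\mathcal B$ and $M_\beta(w)=0$. Consider the sequence
$$
c'_{ik}=x_k|x_k-w|^2\,\hat\theta(x_k)\,c_{ik},
$$
which differs from $c$ by bounded real factors. By \eqref{ann}, the functions $\sum_kc'_{ik}e_{x_k}$ vanish on $E''$. So the right-hand side of \eqref{low} is zero for $c'$, whence $c'=0$. Since $\theta$ is arbitrary and $x_k\ne0,w$, we get $c=0$, and then $\ell=0$.
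\end{proof}

\noindent{\bf The nonlinear problem.}
After a small perturbation we may assume that the $b_i$ are Lipschitz on $\RR$ and are linear on $I_j$ near each of its endpoints. We may also assume that the two $m\times m$ matrices formed by their slopes at the left and at the right endpoints of $I_1,\dots,I_m$ are invertible. (If $\FF=\RR$, the slopes at the $n$ right endpoints can be chosen freely and determine the others. We make all $m\times m$ minors of their matrix nonzero.)

Define admissible functions $\varphi_i$ by
$$
\hat\varphi_i(x)=\frac{p_i(x)\sin\pi x}{x}\Big(1-\frac{\sin sx}{sx}\Big).
$$
They belong to $L^2$ and are supported in $\bigcup_j(\pm\pi+a_j+[-s,s])\subset E'$. Fix a small $\eps>0$. For $\xi=(\beta,\delta)\in\mathcal B\times\ell^2(\Gamma;\RR)$ put
$$
f_i=b_i+\eps\varphi_i+\beta_i,\qquad x_k=k+\delta_k .
$$
Then
\begin{equation}
\label{tail}
x\hat f_i(x)=\eps p_i(x)\sin\pi x+x\hat\beta_i(x)+\hat r_i(x),
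\end{equation}
where the $r_i$ are fixed compactly supported admissible functions in $L^2$. For $R>0$ let $\Gamma_R=\Gamma\setminus[-R,R]$, and consider the maps
$$
\Psi(\xi)=\big(\eps p_i(x_k)\sin\pi x_k+x_k\hat\beta_i(x_k)\big)_{i,k},\qquad\Theta_R(\xi)=\big(\one_{\Gamma_R}(k)\,\hat r_i(x_k)\big)_{i,k}
$$
with values in $\ell^2(\Gamma;\FF^m)$. By \eqref{pp} they extend to bounded holomorphic maps on a fixed complex neighborhood of the origin, where $\Theta_R\to0$ uniformly as $R\to\infty$. So they are smooth, and $\Theta_R\to0$ in $C^1$ near the origin.

We have $\Psi(0)=0$, and $\Psi'(0)$ is surjective by Lemma \ref{onto}. Therefore $\Psi$ has a smooth local right inverse $\psi$ with $\psi(0)=0$. For large $R$ the map $v\mapsto-\Theta_R(\psi(v))$ is a contraction of a small ball, and its fixed point $v_R$ tends to zero. The point $\xi_R=\psi(v_R)$ tends to zero and satisfies $\Psi(\xi_R)+\Theta_R(\xi_R)=0$. By \eqref{tail}, at this point
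\begin{equation}
\label{zeros}
x_k\hat f_i(x_k)=0,\qquad1\le i\le m,\quad k\in\Gamma_R .
\end{equation}

Put $\omega_{ik}=(\eps\pi)^{-1}(x\hat f_i)'(x_k)$. By \eqref{tail} we can fix first an arbitrarily small $\eta>0$ and then a large $R$ so that $\|\xi_R\|<\eta$, and \eqref{near} holds for $k\in\Gamma_R$ whenever $\|\xi\|<\eta$. Let $\mathcal X$ be the set of solutions of \eqref{zeros} in the ball $\|\xi\|<\eta$ of $\mathcal B\times\ell^2(\Gamma_R;\RR)$. It is nonempty. By Lemma \ref{onto} it is a smooth separable Hilbert manifold, and its tangent space is given by
\begin{equation}
\label{tang}
x_k\widehat{\dot\beta_i}(x_k)+\eps\pi\omega_{ik}\dot\delta_k=0,\qquad1\le i\le m,\quad k\in\Gamma_R .
\end{equation}

\begin{lemma}
\label{rank}
There is $\xi\in\mathcal X$ such that $M_f(w)$ has rank $m$ for every $w\in\CC$.
\end{lemma}

\begin{proof}
Recall the Sard--Smale theorem \cite{smale}: {\it a smooth Fredholm map of negative index between separable Hilbert manifolds has meager range}. We show that the points $\xi$ for which the rank drops somewhere form a meager subset of $\mathcal X$.

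By Lemma \ref{onto}, the map $(\xi,w)\mapsto M_f(w)$ is a submersion from $\mathcal X\times(\CC\setminus\RR)$ to the space of complex $(m+1)\times m$ matrices. The matrices of rank less than $m$ form a finite union of submanifolds of real codimension at least $4$. The same is true for the preimage of this set. Since $w$ has real dimension $2$, the projections of these submanifolds to $\mathcal X$ are Fredholm maps of negative index. So their ranges are meager.

The same argument applies on the open set $\{(\xi,w):w\ne x_k,\ k\in\Gamma_R\}$ in $\mathcal X\times\RR$. Here the space $\MM_w$ does not depend on $w$, the codimension is at least $2$, and $w$ has dimension $1$.

Finally, fix $k\in\Gamma_R$. The map $\xi\mapsto M_f(x_k)$ takes $\mathcal X$ into the space $\MM^0$ of matrices in $\MM_{x_k}$ with zero column sums. Apply Lemma \ref{onto} with $\Gamma'=\Gamma_R\setminus\{k\}$ and $w=x_k$. It shows that every element of $\MM^0$ equals $M_{\dot\beta}(x_k)$ for some solution of \eqref{tang} with $\dot\delta_k=0$. So our map is a submersion. In $\MM^0$ the matrices of rank less than $m$ form a closed nowhere dense set, and hence so does its preimage in $\mathcal X$.
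\end{proof}

\noindent{\bf End of the proof of Proposition \ref{key}.}
Take $\xi$ from Lemma \ref{rank} and put $X=\{x_k:k\in\Gamma_R\}$. The functions $f_i$ are as close to the $b_i$ as we wish, and $\hat f_i|_X=0$. Let $g\in L^2(E)$ and $\hat g|_X=0$. Denote by $G(z)$ the column with the entries $\widehat{g\one_{I_j}}(z)$, and consider the $n\times n$ determinant
$$
\Delta(z)=\det\big(M_f(z),G(z)\big).
$$
It vanishes on $X$, because there the sum of the rows is zero. Also $|e^{icz}\Delta(z)|\lesssim e^{|E|\,|\ima z|/2}$ for some $c\in\RR$. The set $X$ has density $J/q$. If $\Delta\not\equiv0$, Jensen's formula gives $2\pi J/q\le|E|$, contrary to \eqref{dens}. Thus $\Delta\equiv0$.

Since $M_f$ has rank $m$ everywhere, $G=M_fu$ for an entire vector function $u=(u_1,\dots,u_m)$. Let $t_j$ be the right endpoint of $I_j$. Near $t_j$ we have $f_i=b_i$. So, if $\gamma_{ji}$ is the slope of $b_i$ there, then along any ray from the origin in the upper half-plane
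$$
e^{izt_j}\widehat{f_i\one_{I_j}}(z)=\frac{\gamma_{ji}+o(1)}{z^2},\qquad e^{izt_j}\widehat{g\one_{I_j}}(z)=O(1).
$$
The matrix $(\gamma_{ji})_{i,j\le m}$ is invertible, so $u(z)=O(|z|^2)$ along such rays. The left endpoints give the same estimate in the lower half-plane. By Cramer's rule, each $u_i$ is a quotient of functions of exponential type, so it is of exponential type itself. The Phragm\'en--Lindel\"of principle now shows that $u$ is a polynomial.

Adding the rows, we get $\hat g=\sum u_i\hat f_i$. Suppose that $u$ has degree $N\ge1$ and leading coefficient $(\alpha_i)\ne0$. By \eqref{tail},
$$
x^{1-N}\hat g(x)=\eps\sin\pi x\sum_i\alpha_ip_i(x)+o(1),\qquad x\to+\infty .
$$
The left-hand side tends to zero, while a nonzero trigonometric polynomial does not. Hence $u$ is constant, and $g\in\Span\{f_i\}$.
\qed

\section{Exponential systems with infinite defect}
\label{secex}

In this section we prove Theorem \ref{main2}.

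\subsection{Infinitely many components}
By \cite[Theorem 1.3]{bbb} and \cite{young}, there is an exact system of exponentials with real frequencies in $L^2(-\pi,\pi)$ which has a complete biorthogonal system and an incomplete mixed system. Its Gram matrix is real. Let $\{x_j\}$ be the orthogonal sum of countably many copies of this system. Then $\{x_j'\}$ is complete, and the quantity \eqref{quot} is infinite for some partition $N_1\cup N_2$.

Apply Theorem \ref{univ}. By \eqref{dual}, the system $\{g_\lambda\}$ is complete. For the partition of $\Lambda$ into $\bigcup_{j\in N_1}\Gamma_j$ and $\bigcup_{j\in N_2}\Gamma_j$, the quantity \eqref{quot} is the same as for $\{x_j\}$.

\subsection{Finitely many components}
Let $S$ consist of $n\ge2$ intervals, and put $r=n-1$. Take a large integer $q$ and put $\rho=2\pi r/q$. After a translation and a dilation, the convex hull of $S$ is $(0,2\pi+\rho)$, and the first and the last intervals are longer than $\rho$. Regarded as a subset of $\TT$, the set $A=S\cap[0,2\pi]$ is a union of $r$ arcs $A_1,\dots,A_r$ separated by gaps of positive length.

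By \cite{kn} there is $\Lambda_0\subset\ZZ$ such that $\EE(\Lambda_0)$ is a Riesz basis in $L^2(A)$. Since $\Lambda_0\ne\ZZ$, we may shift $\Lambda_0$ so that $0\notin\Lambda_0$. Let $\{h_\sigma\}_{\sigma\in\Lambda_0}\subset L^2(A)$ be the biorthogonal basis. The following lemma replaces the usual formula for $\hat h_\sigma$ in terms of a generating function.

\begin{lemma}
\label{cauchy}
There are vectors $c_\sigma\in\CC^r$, $\sigma\in\Lambda_0$, and linear functionals $G_k$ on $\CC^r$, $k\in\ZZ$, with $G_k=0$ for $k\in\Lambda_0$, such that
\begin{equation}
\label{gen}
(k-\sigma)\hat h_\sigma(k)=G_k(c_\sigma).
\end{equation}
The sequences $\{|c_\sigma|/|\sigma|\}$ and $\{\|G_k\|/(1+|k|)\}$ belong to $\ell^2$. If $a\in\CC^r\setminus\{0\}$, then neither $\{(c_\sigma,a)\}$ nor $\{G_k(a)\}$ belongs to $\ell^2$.
\end{lemma}

\begin{proof}
Put $c_\sigma=\sigma\big(\int_{A_j}h_\sigma\big)_{j=1}^r$. Then $\{|c_\sigma|/|\sigma|\}\in\ell^2$. Let $\{(c_\sigma,a)\}\in\ell^2$ and $y=\sum a_j\one_{A_j}$. Then the expansion $y=\sum(y,h_\sigma)e_\sigma$ can be differentiated termwise inside $A$. We get $\sum\sigma(y,h_\sigma)e_\sigma=0$ in $L^2(A)$, whence $a=0$. In particular, the $c_\sigma$ span $\CC^r$.

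For a finitely supported sequence $\alpha$ put $U=\sum\alpha_\sigma h_\sigma$, $V=\sum\sigma\alpha_\sigma h_\sigma$, and
$$
a=\sum\alpha_\sigma c_\sigma=\Big(\int_{A_j}V\Big)_{j=1}^r,\qquad\gamma_k=k\hat U(k)-\hat V(k)=\sum\alpha_\sigma(k-\sigma)\hat h_\sigma(k).
$$
Note that $\gamma$ vanishes on $\Lambda_0$. If $a=0$, then $V=DV_1$ on $\TT$ with $V_1\in L^2(A)$. So $U-V_1\perp\EE(\Lambda_0)$, whence $U=V_1$ and $\gamma=0$. Thus the functionals $G_k(a)=\gamma_k$ are well defined, \eqref{gen} holds, and $\{\|G_k\|/(1+|k|)\}\in\ell^2$.

If $\gamma\in\ell^2$, then the distribution $DU-V$ on $\TT$ belongs to $L^2(A)$ and is orthogonal to $\EE(\Lambda_0)$. Hence $DU=V$. So $U$ is absolutely continuous on $\TT$ and vanishes outside $A$, which gives $a=0$.
\end{proof}

For a union $\Omega$ of residue classes modulo $q$, consider the space of those $a$ for which $\{G_k(a)\}\in\ell^2(\Omega)$. If this space is nonzero, we can reduce its dimension by adding a suitable class to $\Omega$. Hence we can fix a union $\Omega$ of exactly $r$ classes such that
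\begin{equation}
\label{div}
\sum_{k\in\Omega\setminus\Lambda_0}|G_k(a)|^2=\infty,\qquad a\ne0 .
\end{equation}
Define a bounded operator $T:\ell^2(\Lambda_0)\to\ell^2(\Omega)$ by $(Tx)(k)=\sum_\sigma x_\sigma\hat h_\sigma(k)$. In this section $\delta_\lambda$ stands for a standard unit vector of $\ell^2$.

\begin{proposition}
\label{weight}
There are an infinite set $\Sigma\subset\Lambda_0$, a weight $w:\Omega\to[0,\infty)$ which vanishes on $\Omega\cap\Lambda_0$, and vectors $b_\lambda\in\delta_\lambda+\ell^2(\Sigma)$, $\lambda\in\Lambda_0\setminus\Sigma$, such that

{\rm (a)} if $x\in\ell^2(\Sigma)$ and $wTx\in\ell^2(\Omega)$, then $x=0$;

{\rm (b)} $wTb_\lambda\in\ell^2(\Omega)$ for every $\lambda$;

{\rm (c)} the system $\{b_\lambda\}$ is complete in $\ell^2(\Lambda_0)$.
\end{proposition}

Let us first finish the proof of Theorem \ref{main2}. By Lemma \ref{vand}(b) and \eqref{pert}, there is $\eps\in(0,1/4)$ such that $\{e_{k+\eps_k}\}_{k\in\Omega}$ is a Riesz basis in $L^2(0,\rho)$ whenever $0<\eps_k\le\eps$. Put
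$$
\eps_k=\frac1{w(k)+\eps^{-1}},\qquad\Lambda_1=\{k+\eps_k:k\in\Omega\},\qquad\Lambda_2=\Lambda_0\setminus\Sigma,\qquad\Lambda=\Lambda_1\cup\Lambda_2 .
$$
The set $\Lambda$ is uniformly discrete, since $\eps_k=\eps$ for $k\in\Lambda_0$.

For $f\in L^2(S)$ put $\psi(t)=f(t+2\pi)\one_{(0,\rho)}(t)$ and $F=f\one_{(0,2\pi)}+\psi$. The map $f\mapsto(F,\psi)$ is an isomorphism onto $L^2(A)\oplus L^2(0,\rho)$, and
$$
\hat f(z)=\hat F(z)+(e^{-2\pi iz}-1)\hat\psi(z).
$$
Define $\mathcal Jf=(x,v)$ by
$$
x_\sigma=\hat f(\sigma),\quad\sigma\in\Lambda_0,\qquad v_k=\frac{\hat f(k+\eps_k)-\hat f(k)}{\eps_k},\quad k\in\Omega .
$$
The operator $\mathcal J$ is bounded by \eqref{pp}. The sequence $x$ depends only on $F$, and $F\mapsto x$ is an isomorphism onto $\ell^2(\Lambda_0)$. For $F=0$ the map $\psi\mapsto v$ is an isomorphism onto $\ell^2(\Omega)$. Hence $\mathcal J$ is an isomorphism of $L^2(S)$ onto $\ell^2(\Lambda_0)\oplus\ell^2(\Omega)$. In these coordinates
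$$
\hat f(k+\eps_k)=(Tx)(k)+\eps_kv_k .
$$

If $\hat f|_\Lambda=0$, then $x\in\ell^2(\Sigma)$ and $v=-(w+\eps^{-1})Tx$. By (a), $f=0$. So $\EE(\Lambda)$ is complete. By (b), it has the biorthogonal system
$$
\mathcal Jg_{k+\eps_k}=(0,\eps_k^{-1}\delta_k),\quad k\in\Omega,\qquad\mathcal Jg_\lambda=\big(b_\lambda,-(w+\eps^{-1})Tb_\lambda\big),\quad\lambda\in\Lambda_2,
$$
which is complete by (c). Finally, $\mathcal J$ maps $\EE(\Lambda_2)^\perp$ onto $\ell^2(\Sigma)\oplus\ell^2(\Omega)$, and it maps $\overline{\Span}\{g_\lambda:\lambda\in\Lambda_1\}$ onto $\{0\}\oplus\ell^2(\Omega)$. So the quotient in \eqref{quot} is isomorphic to $\ell^2(\Sigma)$, and Theorem \ref{main2} follows.

\subsection{Proof of Proposition \ref{weight}}
For a finitely supported sequence $x$ on $\Lambda_0$ define its {\it moments} by
$$
m_p(x)=\sum_\sigma x_\sigma\sigma^pc_\sigma\in\CC^r,\qquad p\ge0 .
$$
Let $\mathcal N_j$ be the space of those $x$ for which $m_0(x)=\dots=m_{j-1}(x)=0$. By \eqref{gen}, for $x\in\mathcal N_p$ we have
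$$
k^{p+1}(Tx)(k)=G_k(m_p(x))+O(\|G_k\|/|k|),\qquad|k|\to\infty .
$$
Together with \eqref{div} and Lemma \ref{cauchy} this shows that, for finitely supported $x$,
\begin{equation}
\label{mom}
\sum_{k\in\Omega\setminus\Lambda_0}|k|^{2j}|(Tx)(k)|^2<\infty\quad\Longleftrightarrow\quad x\in\mathcal N_j .
\end{equation}

Each $\mathcal N_j$ is dense in $\ell^2(\Lambda_0)$. Otherwise, some sequence $\{\sum_{p\le l}\sigma^p(c_\sigma,a_p)\}$ with $a_l\ne0$ belongs to $\ell^2$. Dividing by $\sigma^l$ we get $\{(c_\sigma,a_l)\}\in\ell^2$, contrary to Lemma \ref{cauchy}.

We construct finite sets $\Sigma_1\subset\Sigma_2\subset\dots\subset\Lambda_0$ such that the map $(m_0,\dots,m_{j-1})$ is a bijection of $\ell^2(\Sigma_j)$ onto $(\CC^r)^j$. For $\lambda\in\Lambda_0\setminus\Sigma_j$ there is then a unique vector $b^j_\lambda\in\mathcal N_j\cap(\delta_\lambda+\ell^2(\Sigma_j))$, and these vectors span $\mathcal N_j$. Let $\Sigma_1$ consist of $r$ points for which the $c_\sigma$ are linearly independent. Suppose that $\Sigma_j$ has been chosen.

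\medskip
\noindent{\bf The weight at step $j$.}
Choose a finite set $\Pi_j\subset\Lambda_0\setminus\Sigma_j$ which contains $\Pi_{j-1}$ (where $\Pi_0=\emptyset$) and all $\lambda\in\Lambda_0\setminus\Sigma_j$ with $|\lambda|\le j$. We take it so large that
\begin{equation}
\label{compl}
\dist\big(\delta_\sigma,\Span\{b^j_\lambda:\lambda\in\Pi_j\}\big)<2^{-j},\qquad\sigma\in\Lambda_0,\ |\sigma|\le j .
\end{equation}
Let $w_j(k)=|k|^j$ for $k\in\Omega\setminus\Lambda_0$ with $R<|k|<R'$, and let $w_j(k)=0$ otherwise. By \eqref{mom} and the compactness of the unit sphere of $\ell^2(\Sigma_j)$, we can choose first $R\ge j$ and then $R'$ so that
\begin{equation}
\label{wj}
\|w_jTb^j_\lambda\|<2^{-j},\quad\lambda\in\Pi_j,\qquad\|w_jTx\|\ge j\|x\|,\quad x\in\ell^2(\Sigma_j).
\end{equation}
The operator $w_jT$ has finite rank. So there is $R_j$ such that $\Sigma_j\cup\Pi_j\subset[-R_j,R_j]$ and
\begin{equation}
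\label{far}
\|w_jTx\|\le\|x\|,\qquad x\in\ell^2(\Lambda_0\setminus[-R_j,R_j]).
\end{equation}
We take $R_j$ increasing in $j$. Finally, choose $0<\eta_j\le\eta_{j-1}/2$ (where $\eta_0=1$) so that \eqref{compl} and the first inequality in \eqref{wj} remain true when each $b_\lambda^j$, $\lambda\in\Pi_j$, is moved by at most $\eta_j$.

\medskip
\noindent{\bf The set $\Sigma_{j+1}$.}
For $\sigma\in\Lambda_0$, $|\sigma|>R_j$, we have
$$
\|b^j_\sigma\|\lesssim1+|\sigma|^{j-1}|c_\sigma|,\qquad m_j(b^j_\sigma)=\sigma^jc_\sigma+O(|\sigma|^{j-1}|c_\sigma|).
$$
Put $z_\sigma=m_j(b^j_\sigma)/\|b_\sigma^j\|$. If the sequence $\{(z_\sigma,a)\}$ is bounded, then $|(c_\sigma,a)|\lesssim(1+|c_\sigma|)/|\sigma|$, and $a=0$ by Lemma \ref{cauchy}. Hence the absolutely convex hull of $\{z_\sigma:|\sigma|>R_j\}$ is all of $\CC^r$.

Take a finite subfamily of $\{z_\sigma\}$ which spans $\CC^r$ and whose absolutely convex hull contains the vectors $2r\eta_j^{-1}m_j(b^j_\lambda)$, $\lambda\in\Pi_j$. In this subfamily choose $r$ vectors $z_{\sigma_1},\dots,z_{\sigma_r}$ with the largest modulus of the determinant. By Cramer's rule, all elements of the hull have coordinates of modulus at most one in this basis. Thus
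$$
m_j(b_\lambda^j)=\sum_{l=1}^r\alpha_{\lambda l}z_{\sigma_l},\qquad|\alpha_{\lambda l}|\le\frac{\eta_j}{2r},\qquad\lambda\in\Pi_j .
$$
Put $\Sigma_{j+1}=\Sigma_j\cup\{\sigma_1,\dots,\sigma_r\}$. Then $(m_0,\dots,m_j)$ is a bijection of $\ell^2(\Sigma_{j+1})$ onto $(\CC^r)^{j+1}$, and
$$
b_\lambda^{j+1}=b^j_\lambda-\sum_l\alpha_{\lambda l}\frac{b^j_{\sigma_l}}{\|b^j_{\sigma_l}\|},\qquad\|b^{j+1}_\lambda-b^j_\lambda\|\le\frac{\eta_j}2,\qquad\lambda\in\Pi_j .
$$

\noindent{\bf Passing to the limit.}
Put $\Sigma=\bigcup\Sigma_j$ and $w=\sum w_j$; at each point the sum is finite. Every $\lambda\in\Lambda_0\setminus\Sigma$ belongs to $\Pi_j$ for large $j$. So the limit $b_\lambda=\lim_jb^j_\lambda$ exists, and $\|b_\lambda-b^j_\lambda\|\le\eta_j$ for $\lambda\in\Pi_j$. By the choice of $\eta_j$, (c) follows from \eqref{compl}, and (b) follows from \eqref{wj}. If $x\in\ell^2(\Sigma)$, then \eqref{wj} and \eqref{far} give
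$$
\|wTx\|\ge\|w_jTx\|\ge j\|x\one_{\Sigma_j}\|-\|x\|
$$
for every $j$. This proves (a), and completes the proofs of Proposition \ref{weight} and Theorem \ref{main2}.
\qed

\end{document}
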